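\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{palatino}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{I\!I}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\g}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}

\title[Almost nonpositive curvature in contact geometry]
{Tightness and almost nonpositive curvature\\ in contact geometry}
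\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed contact manifold of dimension at least five is tight if
it has a compatible metric of almost nonpositive curvature, in the sense of
Fukaya and Yamaguchi. When the volume is small, a finite cover is a
prequantization bundle over a symplectic orbifold. We also prove a contact
version of the almost flat theorem of Gromov and Ruh: an almost flat compatible
metric forces the contact structure to be left invariant on an infranilmanifold,
up to isotopy. The hypotheses are purely Riemannian, with no condition on the
rotation speed or the Nijenhuis torsion. The main tools are the collapsing theory
of Cheeger, Fukaya and Gromov and a rigidity statement for parallel contact vector
fields.
\end{abstract}

\maketitle

\section{Introduction}

The Cartan--Hadamard theorem has a counterpart in contact geometry. Etnyre,
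Komendarczyk and Massot showed that a contact structure with a complete
compatible metric of nonpositive curvature is universally tight
\cite[Corollary~1.2]{EKM}. Beyond dimension three, however, no example of such a
metric is known, and Blair has conjectured that there is none
\cite[Chapter~7]{BlairBook}. Flat metrics are excluded even locally
\cite{Blair76}, and negatively curved ones are excluded on closed manifolds
\cite{Zeghib}. The symplectic situation is different. There examples abound, and
Cristofaro-Gardiner has shown that their universal covers are standard
\cite{CG}.

Many contact manifolds miss the hypothesis only narrowly. Let $B$ be a closed
manifold with an integral symplectic form and a compatible metric $g_B$ of
nonpositive curvature. Let $\alpha_0$ be a connection form on the associated
prequantization circle bundle \cite{BW}. The metrics
\begin{equation}\label{eq:example}
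g_t=t^2\alpha_0\otimes\alpha_0+g_B,\qquad 0<t\le 1,
\end{equation}
are compatible with $\ker\alpha_0$. Their curvature and diameter are bounded, and
$\sec(g_t)\le Ct$. Planes containing the Reeb field have positive curvature, so
the convexity estimate of \cite{EKM} only reaches balls of finite radius. The aim
of this paper is a global tightness criterion, and a structure theorem, for
metrics of this kind.

We denote by $\cM_n(D)$ the class of triples $(M,\xi,g)$, where $(M,\xi)$ is a
closed connected contact $(2n+1)$--manifold and $g$ is a compatible metric with
\[
|\sec(g)|\le 1\qquad\text{and}\qquad\diam(g)\le D .
\]
Compatibility is recalled in Section~\ref{S:bounded}. \emph{Tight} means not
overtwisted in the sense of Borman, Eliashberg and Murphy \cite{BEM}. Throughout
the paper $n\ge 2$.

\subsection{Almost nonpositive curvature}
Our main result is a stable form of the criterion above.

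\begin{theorem}\label{thm:tight}
For every $n\ge2$ and $D>0$ there is $\eps>0$ with the following property. If
$(M,\xi,g)\in\cM_n(D)$ and $\sec(g)\le\eps$, then $\xi$ is tight, and so is its
pull-back to every finite cover of $M$.
\end{theorem}

Under the same curvature and diameter bounds, Fukaya and Yamaguchi proved that
the universal cover of $M$ is diffeomorphic to Euclidean space \cite{FY}. This
does not by itself constrain $\xi$, since every manifold that carries a contact
structure also carries an overtwisted one \cite{BEM}. Theorem~\ref{thm:tight}
comes from a more precise statement, which says that collapse forces the
behaviour seen in \eqref{eq:example}.

\begin{theorem}\label{thm:structure}
For every $n\ge2$ and $D>0$ there are $\eps,v>0$ such that the following holds
for each $(M,\xi,g)\in\cM_n(D)$ with $\sec(g)\le\eps$.
\begin{itemize}
\item[(a)] If $\vol(g)\le v$, then there is a cover $\wh M$, of degree bounded in
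terms of $n$, on which $\xi$ has a contact form whose Reeb flow is a circle
action. Every orbit has infinite order in $\pi_1(\wh M)$. In particular $\wh M$
is a prequantization bundle over a closed symplectic orbifold.
\item[(b)] If $\vol(g)\ge v$, then the universal cover of $(M,\xi)$ is tight, and
$(M,\xi)$ belongs to a finite list depending only on $n$ and $D$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (a) fails in dimension three. The torus $T^3$ with
$\ker(\cos z\,dx+\sin z\,dy)$ has flat compatible metrics of arbitrarily small
diameter, and it has no periodic Reeb flow on any finite cover.
\end{remark}

\begin{remark}
Theorem~\ref{thm:structure} falls short of a classification in two ways. We do
not decide whether case (b) occurs. Excluding it is a stable form of Blair's
conjecture, which we do not prove. In case (a) we establish tightness on finite
covers only.
\end{remark}

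\subsection{Almost flat metrics}
When the curvature is pinched around zero from both sides, we can identify the
contact structure. The following is a contact version of the theorem of Gromov
\cite{Gromov} and Ruh \cite{Ruh}.

\begin{theorem}\label{thm:flat}
For every $n\ge2$ there is $\eps>0$ with the following property. Let $(M,\xi)$ be
a closed connected contact $(2n+1)$--manifold with a compatible metric satisfying
$|\sec(g)|\diam(g)^2\le\eps$. Then $M$ is an infranilmanifold $\Gamma\backslash N$,
and $\xi$ is isotopic to a contact structure whose lift to $N$ is left invariant.
The universal cover of $(M,\xi)$ is contactomorphic to
$(\R^{2n+1},\xi_{\mathrm{std}})$.
\end{theorem}

The Heisenberg nilmanifolds satisfy the hypothesis for every $\eps$. On the other
hand, left invariant forms on an abelian group are closed. So no contact
structure on $T^{2n+1}$, $n\ge2$, has an almost flat compatible metric.

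\subsection{Finiteness and symmetry}
The same methods apply when the curvature has no sign. Local torus actions are
defined in Section~\ref{SS:collapse}.

\begin{theorem}\label{thm:finite}
Let $n\ge2$ and $D>0$. For every $v>0$, the members of $\cM_n(D)$ with
$\vol(g)\ge v$ fall into finitely many contactomorphism types. If $v=v(n,D)$ is
small enough, every other member has a contact form invariant under a local torus
action.
\end{theorem}

In dimension three, a compatible metric with strictly $\frac14$--pinched
curvature forces the universal cover to be the standard contact sphere
\cite{EKMsphere,GeHuang}. We do not prove this in higher dimensions. We do show
that it has at most finitely many exceptions in each dimension, for any positive
pinching.

\begin{corollary}\label{cor:pinched}
For $n\ge2$ and $\delta>0$, only finitely many contact structures on $S^{2n+1}$,
up to contactomorphism, have a compatible metric with $\delta\le\sec(g)\le1$.
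\end{corollary}

The closest earlier use of collapsing that we know is due to Fang and Rong, who
showed that closed simply connected symplectic manifolds do not collapse with
bounded curvature and diameter \cite{FRsymp}. Contact manifolds do collapse. As
\eqref{eq:example} shows, their rotation speed may then tend to zero, so the
contact condition is lost in the limit and a $C^1$--small change of the contact
form could destroy it.

\subsection{Outline}
Section~\ref{S:bounded} shows that curvature alone controls a compatible
structure, and gives a stability lemma that is uniform in the rotation speed.
Section~\ref{S:noncollapsed} treats manifolds whose volume is bounded below.
Section~\ref{S:averaging} averages contact forms along collapsed directions and
proves Theorems~\ref{thm:flat} and~\ref{thm:finite}.
Section~\ref{S:prequantization} proves Theorems~\ref{thm:tight}
and~\ref{thm:structure} from three propositions, which are established in its
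subsections.

\section{Compatible metrics with bounded curvature}\label{S:bounded}

Following \cite{EKM}, a metric $g$ is \emph{compatible} with $\xi$ if there are a
contact form $\alpha$, a complex structure $J$ on $\xi$ and a constant
$\theta'>0$ such that the Reeb field of $\alpha$ is a unit normal to $\xi$ and
$\theta' g=d\alpha(\cdot,J\cdot)$ on $\xi$. The constant $\theta'$ is the
\emph{rotation speed}. We set
\[
\omega=d\alpha/\theta'.
\]
Compatibility then means that at each point there is an orthonormal coframe in
which
\begin{equation}\label{eq:normal}
\alpha=e^0,\qquad \omega=e^1\wedge e^2+\dots+e^{2n-1}\wedge e^{2n}.
\end{equation}
For $c>0$ the metric $c^2g$ is again compatible, with form $c\alpha$ and rotation
speed $\theta'/c$. The letter $C$ denotes constants depending only on the
dimension.

\begin{lemma}\label{lem:eigen}
A compatible metric satisfies
\begin{equation}\label{eq:system}
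d\alpha=\theta'\omega,\qquad d^*\alpha=0,\qquad d\omega=0,\qquad
d^*\omega=n\theta'\alpha .
\end{equation}
If $|\sec(g)|\le2$, then $|\nabla\alpha|^2$, $|\nabla\omega|^2$,
$|\nabla^*\nabla\alpha|$ and $|\nabla^*\nabla\omega|$ are at most
$C(\theta'^2+1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:normal} we have $*\alpha=\omega^n/n!$ and
$*\omega=\alpha\wedge\omega^{n-1}/(n-1)!$. Hence $d{*\alpha}=0$ and
$d{*\omega}=n\theta'{*\alpha}$, which gives \eqref{eq:system}. So $\alpha$ and
$\omega$ are eigenforms of the Hodge Laplacian with eigenvalue $n\theta'^2$, and
the Weitzenb\"ock formula bounds their rough Laplacians. Both have constant norm,
and a form $\beta$ of constant norm satisfies
$|\nabla\beta|^2=\g{\nabla^*\nabla\beta,\beta}$.
\end{proof}

The next lemma compares $\omega$ rather than $d\alpha$. This makes it independent
of $\theta'$.

\begin{lemma}\label{lem:gray}
There is $\eta_n>0$ with the following property. Let $g$ be compatible with
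$\ker\alpha$ on a closed $(2n+1)$--manifold. Suppose that $d\alpha'=c\,\omega'$
for a constant $c>0$, and that $|\alpha'-\alpha|$ and $|\omega'-\omega|$ are at
most $\eta_n$. Then $\alpha_t=(1-t)\alpha+t\alpha'$ is a contact form for all
$t\in[0,1]$. In particular $\ker\alpha'$ is isotopic to $\ker\alpha$.
\end{lemma}

\begin{proof}
The form $d\alpha_t$ is a positive multiple of a convex combination $\omega_t$ of
$\omega$ and $\omega'$. The pair $(\alpha_t,\omega_t)$ is $\eta_n$--close to the
model \eqref{eq:normal}, so $\alpha_t\wedge\omega_t^n\ne0$ if $\eta_n$ is small.
The isotopy is given by Gray's theorem.
\end{proof}

To take limits without a bound on the injectivity radius, we work in tangent
spaces.

\begin{lemma}\label{lem:limit}
Let $(M_i,g_i,p_i)$ be complete pointed manifolds of the same dimension, with
$-2\le\sec(g_i)\le\eps_i$ and $0<\eps_i\to0$. Let $X_i\subset T_{p_i}M_i$ be the
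ball of radius $\eps_i^{-1/2}$, with the metric $\exp_{p_i}^*g_i$.

A subsequence of $(X_i,0)$ converges in the pointed $C^{1,\beta}$ topology,
$0<\beta<1$, to a complete contractible manifold $X$. If $T_i$ are tensor fields
such that $T_i$, $\nabla T_i$ and $\nabla^*\nabla T_i$ are uniformly bounded on
bounded sets, then a subsequence of $T_i$ converges in $C^1_{\mathrm{loc}}$.
\end{lemma}

\begin{proof}
The conjugate radius of $g_i$ is at least $\pi\eps_i^{-1/2}$, so the metric on
$X_i$ is well defined. Its injectivity radius at $0$ is the radius of the ball.
By \cite{CGT} the injectivity radius is then uniformly bounded below on bounded
sets. The Cheeger--Gromov theorem \cite[Chapter~10]{Petersen} provides a complete
limit with a $C^{2,\beta}$ atlas, together with uniform $W^{2,p}$ bounds on the
metrics in harmonic charts, for every $p<\infty$. Elliptic estimates give the
same bounds for $T_i$, and hence the convergence.

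Metric balls about $0$ in $X_i$ are Euclidean balls. So each compact subset of
$X$ lies in a subset homeomorphic to a ball, and $X$ is contractible.
\end{proof}

\begin{proposition}\label{prop:apriori}
Let $n\ge2$. A complete compatible metric with $|\sec(g)|\le1$ satisfies
\[
\theta'+|\nabla\alpha|+|\nabla\omega|+|\nabla^*\nabla\alpha|
+|\nabla^*\nabla\omega|\le C .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:eigen} it is enough to bound $\theta'$. If there is no bound,
rescaling gives complete compatible metrics with $\theta'=1$ and
$|\sec|\le\eps_i\to0$. Apply Lemma~\ref{lem:limit} to these metrics and their
forms. By Rauch's theorem the limit is Euclidean space. The limit forms are $C^1$
and satisfy \eqref{eq:normal} and \eqref{eq:system} with $\theta'=1$. The system
\eqref{eq:system} is elliptic, so they are smooth. We have produced a flat
compatible metric in dimension at least five, which does not exist by Blair's
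theorem \cite{Blair76}.
\end{proof}

\section{Tightness in the absence of collapse}\label{S:noncollapsed}

We first show that a lower volume bound makes the contact structure stable.

\begin{proposition}\label{prop:compact}
Let $(M_i,\xi_i,g_i)\in\cM_n(D)$ have volume at least $v>0$. After passing to a
subsequence, we can identify all the $M_i$ with one manifold $M$ so that, for
every $i$,
\begin{itemize}
\item[$(i)$] $\frac14g_1\le g_i\le4g_1$, and
\item[$(ii)$] some isotopy, generated by vector fields of $g_1$--norm at most
$1$, carries $\xi_1$ to $\xi_i$.
\end{itemize}
\end{proposition}

\begin{proof}
By the Cheeger--Gromov theorem and Proposition~\ref{prop:apriori}, we may assume
that $M_i=M$ and that $g_i,\alpha_i,\omega_i$ converge uniformly. The limit forms
$\alpha,\omega$ satisfy \eqref{eq:normal}. Applying Stokes' theorem to
$\alpha_i\wedge\alpha_j\wedge\omega_j^{n-1}$ gives
\[
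\theta_j'\int_M\alpha_i\wedge\omega_j^n
=\theta_i'\int_M\alpha_j\wedge\omega_i\wedge\omega_j^{n-1}.
\]
As $i,j\to\infty$, both integrals tend to $\int_M\alpha\wedge\omega^n\neq0$. So
$\log\theta_i'$ is a Cauchy sequence, and $\theta_i'$ has a positive limit.

For large $i$ and $j$, Lemma~\ref{lem:gray} applies to
$\alpha_t=(1-t)\alpha_j+t\alpha_i$. Gray's vector field $V_t\in\ker\alpha_t$ is
defined by $\iota_{V_t}d\alpha_t=\alpha_j-\alpha_i$ on $\ker\alpha_t$. Its norm is
at most $C|\alpha_i-\alpha_j|/\min(\theta_i',\theta_j')$, which tends to zero. It
remains to discard finitely many terms.
\end{proof}

We now use the convexity estimate of \cite[Theorem~1.1]{EKM}. Combined with
\cite{BEM}, it says that if a compatible metric has $\sec(g)\le K$ with $K>0$,
then every geodesic ball of radius less than $\min(\inj(g),\pi/2\sqrt K)$ is
tight.

\begin{proposition}\label{prop:noncollapsed}
Given $n$, $D$ and $v$, there is $\eps>0$ such that every member of $\cM_n(D)$
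with $\vol(g)\ge v$ and $\sec(g)\le\eps$ has tight universal cover.
\end{proposition}

\begin{proof}
Otherwise there are counterexamples with $\sec(g_i)\le\eps_i\to0$. We may assume
that they are as in Proposition~\ref{prop:compact}. Lift everything to the
universal cover $\wt M$.

We claim that $\inj(\wt M,g_i)\to\infty$. Fix $r>0$. Since $\wt M$ is simply
connected and covers a closed manifold, there is $L$ such that every loop of
$g_1$--length at most $4r$ contracts to its base point through loops of
$g_1$--length at most $L$. Take $i$ so large that
$\pi\eps_i^{-1/2}>\max(r,2L)$. If $\inj(\wt M,g_i)\le r$, there is a nonconstant
$g_i$--geodesic loop of length at most $2r$, based at some point $x$. It contracts
through loops of $g_i$--length at most $2L$. These are shorter than the conjugate
radius, so they lift through $\exp_x$ to paths starting at $0$ with a common end
point. But the constant loop lifts to a constant path and the geodesic lifts to a
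segment. This contradiction proves the claim.

Now $(\wt M,\xi_1)$ contains an overtwisted disk, lying in some $g_1$--ball of
radius $r$. The lifts of the isotopies in Proposition~\ref{prop:compact} move
points by at most $1$. So for every $i$ there is a $g_i$--ball of radius $2r+2$ on
which $\xi_i$ is overtwisted. For large $i$ this contradicts the convexity
estimate.
\end{proof}

\section{Averaging contact forms}\label{S:averaging}

\subsection{Background on collapsing}\label{SS:collapse}
A \emph{local torus action} on a connected manifold $M$ is an action of $\R^k$,
$k\ge1$, on $\wt M$ with the following properties. The generator $Z_t$ of each
$t\ne0$ is not identically zero. The lattice $\Z^k$ acts by deck
transformations. Finally, there is a homomorphism
$\rho\colon\pi_1(M)\to\GL(k,\Z)$ with $\gamma_*Z_t=Z_{\rho(\gamma)t}$. This is the
form in which we use the notion of a pure F--structure.

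The following statement is the part of the theory of Cheeger, Fukaya and Gromov
\cite[Theorems~1.3, 1.7 and~2.6]{CFG} that we need. Property $(ii)$ is due to Rong
\cite[Theorem~2.1]{Rong96}. See also \cite[Section~3]{RongICM}.

\begin{theorem}[Cheeger--Fukaya--Gromov, Rong]\label{thm:CFG}
Given $m$, $D$ and $\eta>0$, there is $v>0$ such that every closed
$m$--manifold $(M,g)$ with $|\sec(g)|\le1$, $\diam(g)\le D$ and $\vol(g)\le v$ has
a metric $g'$ and a local torus action by isometries of $g'$, with the following
properties.
\begin{itemize}
\item[$(i)$] $|g'-g|\le\eta$ and $|\nabla'-\nabla|\le\eta$.
\item[$(ii)$] $\min\sec(g)-\eta\le\sec(g')\le\max\sec(g)+\eta$.
\item[$(iii)$] For all $t\in\R^k$ and every $g'$--orthonormal frame $e$ of
$\wt M$, the frames $e$ and $t_*e$ project to points at distance at most $\eta$ in
the orthonormal frame bundle of $(M,g')$.
\end{itemize}
If $\diam(g)$ is small enough in terms of $m$ and $\eta$, then
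$M=\Gamma\backslash N$ is an infranilmanifold, the index of $\Gamma\cap N$ in
$\Gamma$ is bounded in terms of $m$, and there is a metric $g'$ satisfying $(i)$
and $(ii)$ whose lift to $N$ is left invariant. \qed
\end{theorem}

The local torus action here is the center of the nilpotent Killing structure of
\cite{CFG}. Property $(iii)$ says that the fibers of that structure in the frame
bundle are small.

\subsection{Invariant contact forms}
Let $\beta$ be a form on $M$, lifted to $\wt M$. The map $t\mapsto t^*\beta$ is
$\Z^k$--periodic, so we can set
\[
\bar\beta=\int_{\R^k/\Z^k}t^*\beta\,dt .
\]
This form is $\R^k$--invariant. It descends to $M$ because $\rho$ preserves Haar
measure. Averaging commutes with $d$.

\begin{proposition}\label{prop:average}
Let $(M,\xi,g)\in\cM_n(D)$ satisfy the conclusions $(i)$--$(iii)$ of
Theorem~\ref{thm:CFG}, with $\eta$ small in terms of $n$. Then
\begin{equation}\label{eq:average}
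d\bar\alpha=\theta'\bar\omega,\qquad
|\bar\alpha-\alpha|+|\bar\omega-\omega|\le C\eta ,
\end{equation}
and $\ker\bar\alpha$ is a contact structure isotopic to $\xi$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:apriori} and $(i)$, the components of $\alpha$ and
$\omega$ are $C$--Lipschitz functions on the orthonormal frame bundle of $g'$. By
$(iii)$, we get $|t^*\alpha-\alpha|+|t^*\omega-\omega|\le C\eta$ for every $t$.
This proves \eqref{eq:average}, and Lemma~\ref{lem:gray} gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite} and Corollary~\ref{cor:pinched}]
The first statement of the theorem follows from Proposition~\ref{prop:compact}.
The second follows from Theorem~\ref{thm:CFG} and Proposition~\ref{prop:average},
after transporting the action by the isotopy.

A metric on $S^{2n+1}$ with $\delta\le\sec\le1$ has diameter at most
$\pi/\sqrt\delta$. Since the sphere is $2$--connected, its injectivity radius, and
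hence its volume, is bounded below in terms of $n$ and $\delta$ \cite{FR,PT}. So
the first statement applies.
\end{proof}

For Theorem~\ref{thm:flat} we average over the whole nilpotent group, as in
\cite[Section~3]{Lott}.

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Rescale so that $\diam(g)=\sqrt\eps$, and hence $|\sec(g)|\le1$. Apply the last
part of Theorem~\ref{thm:CFG} with $\eta=\frac12$. The nilmanifold
$\wh M=(\Gamma\cap N)\backslash N$ has diameter at most $C\sqrt\eps$.

Let $E_j$ be a left invariant $g'$--orthonormal frame, with structure constants
$c_{jl}^s$. On a nilpotent group the scalar curvature is
$-\frac14\sum(c_{jl}^s)^2$. So $(ii)$ bounds these constants, and
$|\nabla'E_j|\le C$. By Proposition~\ref{prop:apriori}, the components of $\alpha$
and $\omega$ in this frame vary by at most $C\sqrt\eps$ over $\wh M$.

For a form $\beta$ on $\wh M$, let $\bar\beta$ now denote the left invariant form
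whose components are the mean values of those of $\beta$. The fields $E_j$ are
divergence free, so derivatives $E_jf$ have mean zero. It follows that
$d\bar\beta=\overline{d\beta}$. The deck transformations of $\wh M\to M$ preserve
the measure and act on the frame by constant matrices, so they commute with
averaging. Thus $\bar\alpha$ and $\bar\omega$ descend to $M$, they satisfy
$d\bar\alpha=\theta'\bar\omega$, and they are $C\sqrt\eps$--close to $\alpha$ and
$\omega$. For small $\eps$, Lemma~\ref{lem:gray} shows that $\xi$ is isotopic to
$\ker\bar\alpha$.

The center of the Lie algebra of $N$ is nontrivial and lies in the kernel of
$d\bar\alpha$, so it is spanned by the Reeb field. Hence $(N,\bar\alpha)$ is the
contactization of the coadjoint orbit of $\bar\alpha$. Coadjoint orbits of
nilpotent groups are symplectomorphic to standard Euclidean spaces
\cite{Pedersen}. Any two primitives of the standard symplectic form differ by an
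exact form, so their contactizations are isomorphic. This proves the last claim.
\end{proof}

\section{A prequantization theorem}\label{S:prequantization}

Proposition~\ref{prop:average} gives a symmetry, but it does not say how the
symmetry sits with respect to $\xi$. This matters, because circle invariant
contact structures can be overtwisted. We will find a circle action transverse to
the contact structure in three steps.

\smallskip
\noindent\textbf{Step I.} Show that the generators of the local torus action are
almost parallel.\\
\textbf{Step II.} Extract a global circle action on a cover of bounded degree.\\
\textbf{Step III.} Show that the contact Hamiltonian of this action has no zero.
\smallskip

The first two steps are Riemannian.

\begin{proposition}[proved in Section~\ref{SS:parallel}]\label{prop:parallel}
Let $(M_i,g_i)$ be closed $m$--manifolds of bounded diameter, with
$-2\le\sec(g_i)\le\eps_i\to0$, carrying isometric local torus actions. Along a
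subsequence there are $\kappa_i\to0$ such that $|\nabla Z|\le\kappa_i|Z|$ on
$\wt M_i$ for every generator $Z$.
\end{proposition}

\begin{proposition}[proved in Section~\ref{SS:circle}]\label{prop:circle}
Given $m$ and $D$, there is $\kappa>0$ with the following property. Suppose that
a closed $m$--manifold of diameter at most $D$ has an isometric local torus
action, and that $|\nabla Z|\le\kappa|Z|$ for every generator. Then some nowhere
vanishing generator descends to a cover of degree at most $(2m+2)^{m^2}$, where
it generates a circle action.
\end{proposition}

The third step rests on the following statement. It is false for $n=1$, as the
function $\cos z$ on $\R^3$ shows.

\begin{proposition}[proved in Section~\ref{SS:hamiltonian}]\label{prop:hamiltonian}
Let $X$ be a contractible manifold with a complete $C^1$ metric. If $n\ge2$ and
$\theta'>0$, there is no $C^2$ function $u$ on $X$ such that
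\begin{equation}\label{eq:iso}
|du|^2=\theta'^2(1-u^2)\qquad\text{and}\qquad\tr\nabla^2u=-n\theta'^2u .
\end{equation}
\end{proposition}

We now deduce the main theorems from these propositions.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Once $v$ is fixed, part (b) follows from Propositions~\ref{prop:compact}
and~\ref{prop:noncollapsed}. For part (a), it is enough to take a sequence in
$\cM_n(D)$ with $\sec(g_i)\le\eps_i\to0$ and $\vol(g_i)\to0$, and to prove the
conclusion along a subsequence.

Apply Theorem~\ref{thm:CFG} with constants $\eta_i\to0$. The invariant metrics
$g_i'$ satisfy $-2\le\sec(g_i')\le\eps_i+\eta_i$. Propositions~\ref{prop:parallel}
and~\ref{prop:circle}, applied to $g_i'$, give covers $\wh M_i$ of bounded degree
and generators $Z_i$ of circle actions on them. These covers have bounded
diameter. Normalize $Z_i$ to have unit length at one point. Since
$|\nabla'Z_i|\le\kappa_i|Z_i|$ and $g_i'$ is $C^1$--close to $g_i$, we have
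\begin{equation}\label{eq:Z}
|Z_i|\to1\qquad\text{and}\qquad|\nabla Z_i|\to0
\end{equation}
uniformly with respect to $g_i$.

The form $\bar\alpha_i$ of Proposition~\ref{prop:average} is preserved by $Z_i$.
By Cartan's formula, the function $H_i=\bar\alpha_i(Z_i)$ satisfies
\begin{equation}\label{eq:dH}
dH_i=-\theta_i'\,\iota_{Z_i}\bar\omega_i .
\end{equation}
Let $p_i\in\wh M_i$ be a maximum point of $H_i$. As $\theta'_i>0$, we have
$\iota_{Z_i}\bar\omega_i=0$ at $p_i$.

Apply Lemma~\ref{lem:limit} to $(\wh M_i,g_i,p_i)$. By
Proposition~\ref{prop:apriori}, we may assume that $\theta_i'\to\theta'\ge0$, and
that $\alpha_i,\omega_i$ converge to $C^1$ forms $\alpha,\omega$ on the limit $X$.
These satisfy \eqref{eq:normal} and \eqref{eq:system}. By \eqref{eq:Z}, we may
also assume that $Z_i$ converges to a parallel unit field $Z$. Set $u=\alpha(Z)$.
By \eqref{eq:average} and \eqref{eq:dH}, the functions $H_i$ converge to $u$ in
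$C^1_{\mathrm{loc}}$, and
\[
du=-\theta'\,\iota_Z\omega .
\]
In particular $u$ is $C^2$. From \eqref{eq:normal} we get
$|\iota_Z\omega|^2=1-u^2$. Since $Z$ is parallel, in an orthonormal frame $e_j$ we
have
\[
\tr\nabla^2u=-\theta'\sum_j(\nabla_{e_j}\omega)(Z,e_j)
=-\theta'\,(d^*\omega)(Z)=-n\theta'^2u .
\]
Thus $u$ satisfies \eqref{eq:iso}, and Proposition~\ref{prop:hamiltonian} forces
$\theta'=0$. So $u$ is constant. At the base point $\iota_Z\omega=0$, and therefore
$u\equiv\pm1$.

A ball of fixed radius in $T_{p_i}\wh M_i$ maps onto $\wh M_i$. Hence $H_i$ has no
zero when $i$ is large. The contact form $\bar\alpha_i/H_i$ is then invariant
under $Z_i$ and equals $1$ on it, so its Reeb field is $Z_i$. Its kernel is
isotopic to the lift of $\xi_i$, so the latter also has a contact form whose Reeb
flow is a circle action.

Finally, $\wh M_i$ is aspherical for large $i$, by the theorem of Fukaya and
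Yamaguchi \cite[Theorem~0.1]{FY}. For an effective circle action on a closed
aspherical manifold, every orbit map is injective on fundamental groups
\cite{CR}. So all Reeb orbits have infinite order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Overtwisted disks lift to covers, so case (b) of Theorem~\ref{thm:structure} is
immediate. In case (a), let $M'$ be a finite cover of $M$, and let $M''$ be a
common finite cover of $M'$ and $\wh M$. Then $M''$ has a Reeb field without
contractible closed orbits. An overtwisted contact manifold contains a
plastikstufe \cite{BEM}, and on a closed manifold this forces every Reeb field to
have a contractible closed orbit \cite{AH}. So $M''$ is tight, and hence so is
$M'$.
\end{proof}

\subsection{Almost parallel Killing fields}\label{SS:parallel}
We study the volume of the orbits, in the spirit of Rong's Bochner theorem for
F--structures \cite{Rong98}. Let $Z_1,\dots,Z_k$ be a basis of the generators of
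an isometric local torus action on $M^m$. Set
\[
G_{ab}=\g{Z_a,Z_b},\qquad f=\det G .
\]
A change of basis multiplies $f$ by a constant. Since $|\det\rho|=1$, the function
$f$ descends to $M$. On the cover associated to $\ker\rho$, the generators come
from the action of a torus with finite kernel. Its principal orbits have
dimension $k$. So $k\le m$, and $f>0$ on a dense set. On that set we define
\[
\sigma=\sum_{a,b}G^{ab}\g{\nabla Z_a,\nabla Z_b}.
\]
This function does not depend on the basis, so it also descends to $M$. Every
generator satisfies $|\nabla Z|^2\le\sigma|Z|^2$. Below, $\Delta=\tr\nabla^2$.

\begin{lemma}\label{lem:bochner}
If $\sec(g)\le\eps$ with $\eps\ge0$, then $\Delta f\ge(2\sigma-C\eps)f$ wherever
$f>0$.
\end{lemma}

\begin{proof}
Choose the basis to be orthonormal at the point under consideration. The $Z_a$
are commuting Killing fields, so $G$ is constant along orbits. Hence the orbits
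are flat, and their second fundamental form is $\II_{ab}=\nabla_{Z_a}Z_b$. The
Killing equation gives $\nabla G_{ab}=-2\II_{ab}$. So the mean curvature vector is
$\mathbf H=-\frac12\nabla\log f$. Bochner's formula reads
\[
\tfrac12\Delta G_{ab}=\g{\nabla Z_a,\nabla Z_b}-\Ric(Z_a,Z_b).
\]
Therefore
\[
\Delta\log f=\tr\Delta G-\sum_{a,b}|\nabla G_{ab}|^2
=2\sigma-2\sum_a\Ric(Z_a,Z_a)-4|\II|^2 .
\]
The Gauss equation for the flat orbit gives
\[
|\II|^2=|\mathbf H|^2+\sum_{a\ne b}\sec(Z_a,Z_b)
\le\tfrac14|\nabla\log f|^2+C\eps .
\]
The lemma follows, since $\Delta f/f=\Delta\log f+|\nabla\log f|^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:parallel}]
We may assume that $\eps_i>0$ and that $k$ does not depend on $i$. Let $p_i$ be a
maximum point of $f_i$, and choose a basis of generators that is orthonormal at a
lift of $p_i$. Then $f_i\le1=f_i(p_i)$, and Lemma~\ref{lem:bochner} gives
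$\sigma_i(p_i)\le C\eps_i$.

Pull the basis back to the balls $X_i$ of Lemma~\ref{lem:limit}. A Killing field
satisfies $|\nabla^2Z|\le C|Z|$. Integrating along rays from $0$ bounds the basis
fields and their first two derivatives on bounded sets. So along a subsequence
they converge in $C^1_{\mathrm{loc}}$ on $X$, and $f_i$ converges in
$C^1_{\mathrm{loc}}$ to a function $f\le1$ that equals $1$ at the base point.

By continuity, $\Delta f_i\ge-C\eps_if_i$ holds everywhere. So $f$ is weakly
subharmonic, and the strong maximum principle \cite[Theorem~8.19]{GT} gives
$f\equiv1$. It follows that $\sigma_i$ converges locally uniformly to a continuous
function $\sigma\ge0$. For a compactly supported $C^1$ function $\chi\ge0$,
Lemma~\ref{lem:bochner} now gives
\[
2\int_X\sigma\chi\le-\int_X\g{\nabla f,\nabla\chi}=0 .
\]
Hence $\sigma=0$. A ball of fixed radius in $X_i$ maps onto $M_i$. So $f_i>0$ on
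$M_i$ for large $i$, and $\kappa_i=\sup\sqrt{\sigma_i}$ tends to zero.
\end{proof}

\subsection{From local actions to circle actions}\label{SS:circle}
The obstruction to a global action is the holonomy $\rho$. We use its integrality
to show that it is virtually unipotent.

\begin{proof}[Proof of Proposition~\ref{prop:circle}]
The hypothesis gives $|Z(x)|\le e^{\kappa d(x,y)}|Z(y)|$ on $\wt M$. So nonzero
generators vanish nowhere, and $\|t\|=|Z_t(x)|$ is a norm on $\R^k$ for a fixed
point $x$. Since $|Z_{\rho(\gamma)t}(\gamma x)|=|Z_t(x)|$, the corresponding
operator norm satisfies
\begin{equation}\label{eq:norm}
\|\rho(\gamma)\|\le e^{\kappa d(x,\gamma x)} .
\end{equation}

Let $q=2k+2$, and let $\wh\Gamma\subset\pi_1(M)$ be the kernel of $\rho$ modulo
$q$. The associated cover $\wh M$ has degree at most $q^{k^2}$, so its diameter is
at most some $D'=D'(m,D)$. The group $\wh\Gamma$ is generated by the symmetric set
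$S$ of its elements that move $x$ by at most $3D'$.

Let $A$ be a product of at most $k^2+1$ elements of $\rho(S)$. If $\kappa$ is
small in terms of $m$ and $D$, then \eqref{eq:norm} gives $|\tr A|<k+1$. But
$\tr A$ is an integer congruent to $k$ modulo $q$. Hence $\tr A=k$.

The spans of the products of at most $j$ elements of $\rho(S)$ increase strictly
with $j$ until they stabilize. So products of at most $k^2$ elements span the
algebra generated by $\rho(\wh\Gamma)$. By the previous paragraph,
$\tr(sB)=\tr B$ for every $s\in\rho(S)$ and every $B$ in this algebra. By
induction on word length, every element of $\rho(\wh\Gamma)$ has trace $k$.
Applying this to the powers of an element shows that it is unipotent.

By Kolchin's theorem, $\rho(\wh\Gamma)$ fixes a nonzero vector $t$. The fixed
subspace is rational, so we may take $t\in\Z^k$. Then $Z_t$ descends to $\wh M$.
Its time one map is a deck transformation of the finite cover $\wh M\to M$, so its
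flow is periodic.
\end{proof}

\subsection{Hamiltonians of parallel fields}\label{SS:hamiltonian}
Equations \eqref{eq:iso} say that $u$ is isoparametric. As in M\"unzner's work
\cite{Munzner}, we compare the homology of its two focal sets. Some care is needed
because $u$ is only $C^2$.

\begin{proof}[Proof of Proposition~\ref{prop:hamiltonian}]
Suppose that $u$ exists, and rescale so that $\theta'=1$. Then $|u|\le1$, and $u$
is not constant. Let $\Lambda_\pm=u^{-1}(\pm1)$. Away from these sets, the
function $s=\arccos u$ has a $C^1$ gradient of unit length. By completeness, the
gradient line through a point reaches $\Lambda_+$ after length $s$ in one
direction, and $\Lambda_-$ after length $\pi-s$ in the other. So both sets are
nonempty, and $X\setminus\Lambda_\pm$ deformation retracts onto $\Lambda_\mp$.

We claim that $\Lambda_\pm$ are $C^1$ submanifolds of codimension $n$. Since $-u$
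also solves \eqref{eq:iso}, it is enough to treat $\Lambda_+$. Let $Q$ be the
Hessian of $u$ at $x\in\Lambda_+$. Expanding the first equation to second order
gives $Q^2=-Q$, and the second equation gives $\tr Q=-n$. So $-Q$ is an orthogonal
projection of rank $n$. Choose coordinates $(y,z)$, centered and orthonormal at
$x$, with $y\in\R^n$ and
\[
u=1-\tfrac12|y|^2+o(|y|^2+|z|^2).
\]
By the implicit function theorem, the set $\{\partial_yu=0\}$ is locally a $C^1$
graph $y=\varphi(z)$, with $\varphi(z)=o(|z|)$. Near $x$ it contains $\Lambda_+$.

For the reverse inclusion, set $\psi(z)=1-u(\varphi(z),z)$. Then
$0\le\psi=o(|z|^2)$ and $d\psi=-\partial_zu$. On the graph we have
$|du|^2=\psi(2-\psi)$. So near $0$, the Euclidean gradient of $\sqrt\psi$ has norm
at least $\frac12$ wherever $\psi>0$. Suppose that $\psi(z_0)>0$, with $r=|z_0|$
small. The function
\[
\sqrt{\psi(z)}-\tfrac14|z-z_0|
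\]
has a positive maximum on the ball $|z-z_0|\le r$. The gradient bound prevents
this maximum from being interior. So $\sqrt\psi\ge r/4$ at some point with
$|z|\le2r$. For small $r$ this contradicts $\psi=o(|z|^2)$. Thus $\psi$ vanishes
near $0$, which proves the claim.

Take homology with coefficients in $\Z/2$. The Thom isomorphism, the
contractibility of $X$ and the retractions above give, for every $j\ge0$,
\[
H_j(\Lambda_\pm)\cong H_{j+n}(X,X\setminus\Lambda_\pm)
\cong\wt H_{j+n-1}(X\setminus\Lambda_\pm)
\cong\wt H_{j+n-1}(\Lambda_\mp).
\]
Let $j$ be the largest degree in which $\Lambda_+$ or $\Lambda_-$ has nonzero
homology. Then the other set has nonzero homology in degree $j+n-1$. Since
$n\ge2$, this is a contradiction.
\end{proof}

\end{document}
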